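\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\gm}{g_{\mathrm{Min}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[A short proof of Lorentzian rigidity]{A short proof of rigidity in the Lorentzian Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider globally hyperbolic metrics that are Minkowski outside a cylinder and have a unique continuation property at late times. Oksanen, Rakesh and Salo showed that such a metric is isometric to the Minkowski metric if the two have the same plane wave data in a certain finite set of directions. We give a short proof of this theorem under the same hypotheses. Finite speed of propagation, used both forward and backward in time, shows that each plane wave equals $0$ on one side of a front and $1$ on the other. Integration in the time delay then gives smooth solutions of the wave and eikonal equations. The argument needs no scattering relation, no analysis of trapping or focal points, and no progressing wave expansion.
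\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

\subsection{Background}

Calder\'on \cite{Cal80} asked whether the coefficients of an elliptic equation can be found from the Dirichlet and Neumann values of its solutions. The Lorentzian version of his question concerns the wave operator
\[
\Box_g u = -|g|^{-1/2} \sum_{j,k=0}^n \p_j (|g|^{1/2} g^{jk} \p_k u)
\]
of a Lorentzian metric $g$. One hopes to recover $g$ up to a diffeomorphism that fixes the boundary. For metrics $-dt^2 + h(x)$ this is achieved by the Boundary Control method \cite{BK92}, which rests on Tataru's unique continuation theorem \cite{Tat95}. Analytic dependence on time is treated in \cite{Esk07}, and conformal factors are recovered under curvature bounds in \cite{AFO22}. In general uniqueness can fail, because part of the spacetime may be causally hidden from the boundary \cite{OS26}.

Oksanen, Rakesh and Salo \cite{ORS24a} proved that the Minkowski metric can be recognized within a large class of smooth time-dependent metrics, and that a formally determined set of plane wave measurements is enough. They treat time-independent metrics in \cite{ORS24b}. In \cite{ORS26} they use weighted estimates to compare a compactly supported perturbation of the Minkowski metric with a second, small one. All three articles begin with a geometric step: the data are shown to imply that the rays of the incoming wave form a smooth parametrization of the region of interest. This step, together with the construction of phases and amplitudes that follows it, takes up most of \cite{ORS24a}.

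The purpose of this article is to prove the theorem of \cite{ORS24a} without that step. The phase function is at first only continuous, and its smoothness is deduced from the wave equation. We use standard facts on causality and on the wave equation, recalled in Section \ref{subsec_gh}, and no result from the three articles above.

\subsection{Main results}

Let $n \geq 2$ and let $B$ be the open unit ball of $\mR^n$. We write $(t,x)$ for points of $\mR^{1+n}$, and
\[
\gm = -dt^2 + dx^2, \qquad \cC = \mR \times \ol{B}, \qquad E = \mR^{1+n} \setminus \cC.
\]
Throughout, $g$ is a smooth time-oriented Lorentzian metric on $\mR^{1+n}$. The first two hypotheses are
\begin{gather}
\text{$g = \gm$ in $E$, and $\p_t$ is future-directed there,} \label{a1} \\
\text{$g$ is globally hyperbolic.} \label{a2}
\end{gather}
The third is unique continuation at late times:
\begin{equation} \label{a3}
\left\{ \begin{array}{l}
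\text{for all sufficiently large $r$, if $u \in C^{\infty}((r,\infty) \times \ol{B})$ solves $\Box_g u = 0$} \\[2pt]
\text{and $u = \p_{\nu} u = 0$ on $(r,\infty) \times \p B$, then $u = 0$ in $(r_1,\infty) \times B$} \\[2pt]
\text{for some $r_1 > r$.}
\end{array} \right.
\end{equation}

Let $H$ be the Heaviside function and let $\tau$ be a Cauchy temporal function for $g$. The plane wave with direction $\omega \in S^{n-1}$ and delay $s \in \mR$ is defined by
\[
\Box_g U^g_{\omega,s} = 0 \text{ in $\mR^{1+n}$}, \qquad U^g_{\omega,s} = H(t - x \cdot \omega - s) \text{ for $\tau \ll 0$}.
\]
Its existence and its trace on $\p \cC$ are discussed in Section \ref{sec_pw}. The data are
\[
\cF_{\omega}(g) = (U^g_{\omega,s}|_{\p \cC})_{s \in \mR}, \qquad \cF_{\Omega}(g) = (\cF_{\omega}(g))_{\omega \in \Omega},
\]
where
\[
\Omega = \{ \pm e_j : 1 \leq j \leq n \} \cup \{ (e_j + e_k)/\sqrt{2} : 1 \leq j < k \leq n \}.
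\]
The following is \cite[Theorem 1.1]{ORS24a}.

\begin{Theorem} \label{thm_rigidity}
Assume \eqref{a1}--\eqref{a3}. If $\cF_{\Omega}(g) = \cF_{\Omega}(\gm)$, then there is a diffeomorphism $F$ of $\mR^{1+n}$, equal to the identity outside $\cC$, such that $g = F^* \gm$.
\end{Theorem}

We also include proofs of the two consequences given in \cite{ORS24a}. In the second one, $\Lambda_g$ is the Dirichlet-to-Neumann map. It sends $h \in C^{\infty}_c(\p \cC)$ to $\p_{\nu} u|_{\p \cC}$, where $u$ solves $\Box_g u = 0$ in $\cC$, equals $h$ on $\p \cC$, and vanishes for $\tau \ll 0$.

\begin{Corollary} \label{cor_compact}
Let $g$ be globally hyperbolic and equal to $\gm$ outside $(-T,T) \times \ol{B}$. If $\cF_{\Omega}(g) = \cF_{\Omega}(\gm)$, then $g = F^* \gm$ for a diffeomorphism $F$ that is the identity outside $(-T,T) \times B$.
\end{Corollary}

\begin{Corollary} \label{cor_dn}
Theorem \ref{thm_rigidity} remains true if the hypothesis $\cF_{\Omega}(g) = \cF_{\Omega}(\gm)$ is replaced by $\Lambda_g = \Lambda_{\gm}$.
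\end{Corollary}

\subsection{Methods}

Theorem \ref{thm_rigidity} follows quickly from a statement about one direction.

\begin{Theorem} \label{thm_phase}
Assume \eqref{a1}--\eqref{a3}, let $\omega \in S^{n-1}$, and suppose that $\cF_{\omega}(g) = \cF_{\omega}(\gm)$. Then there is $\varphi_{\omega} \in C^{\infty}(\mR^{1+n})$ such that
\[
\Box_g \varphi_{\omega} = 0, \qquad g(d\varphi_{\omega}, d\varphi_{\omega}) = 0, \qquad \varphi_{\omega}|_E = t - x \cdot \omega,
\]
and $\varphi_{\omega}|_{\cC}$ is proper.
\end{Theorem}

Write $\ell = t - x \cdot \omega$, and let $I^{-}(q)$ and $I^+(q)$ be the chronological past and future of a point $q$. The proof of Theorem \ref{thm_phase} compares the two functions
\begin{equation} \label{phi_pm}
\varphi^-(q) = \sup_{I^-(q) \cap E} \ell, \qquad \varphi^+(q) = \inf_{I^+(q) \cap E} \ell.
\end{equation}
The data show that $U^g_{\omega,s} = H(\ell - s)$ in $E$. After this there are three steps.

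\begin{enumerate}
\item[1.] A fastest causal curve to a point of $E$ carries a singularity of a plane wave. Hence no causal curve overtakes the exterior wave fronts, which means that $\varphi^- \leq \varphi^+$.
\item[2.] Solving forward in time gives $U^g_{\omega,s} = 0$ where $\varphi^- < s$. Solving backward, with the help of \eqref{a3}, gives $U^g_{\omega,s} = 1$ where $\varphi^+ > s$. These two regions cannot overlap, so $\varphi^- = \varphi^+ =: \varphi$.
\item[3.] Integration in $s$ shows that $f(\varphi)$ is a smooth solution of the wave equation for every $f \in C^{\infty}_c(\mR)$. Thus $\varphi$ is smooth and solves both equations.
\end{enumerate}

Several ingredients are taken from earlier work. The idea of solving backward for $U^g_{\omega,s} - 1$ comes from \cite[Lemma 6.3]{ORS24a}, where it is applied after the wave has been shown to be conormal to a smooth hypersurface. The definition of $F$ and the linear algebra in Section \ref{sec_rigidity} are also from \cite[Section 6]{ORS24a}. Lemma \ref{lemma_cylinder} and Proposition \ref{prop_monotone} are variants of \cite[Propositions 2.6 and 3.5]{ORS24a}, with shorter proofs. The function $\varphi^-$ is a spacetime counterpart of the first arrival time used in \cite{ORS24b}.

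Arguments with fastest causal curves are familiar in relativity, see \cite{PSW93}. The comparison of two functions like those in \eqref{phi_pm} is modelled on the use of Busemann functions in splitting theorems \cite{CG71, Gal00}. The computations with $f(\varphi)$ and with the conformal factor are standard in the theory of harmonic morphisms \cite{Fug96}.

The new point is that Steps 2 and 3 need no regularity of the fronts, and in fact produce it. We use \eqref{a3} from the start, so we do not reprove the intermediate geometric theorems of \cite{ORS24a}, which hold without it.

\subsection*{Organization}

Section \ref{sec_lorentzian} lists the standard results that we use and compares $t$ with $\tau$ on the cylinder. Section \ref{sec_pw} determines the plane waves in the exterior. Theorem \ref{thm_phase} is proved in Section \ref{sec_eikonal}, and Theorem \ref{thm_rigidity} and its corollaries in Section \ref{sec_rigidity}.

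\section{Lorentzian geometry} \label{sec_lorentzian}

\subsection{Globally hyperbolic spacetimes} \label{subsec_gh}

We write $J^{\pm}$ for causal futures and pasts with respect to $g$, and $I^{\pm}$ for the chronological ones. Global hyperbolicity means that there are no closed causal curves and that all sets $J^+(p) \cap J^-(q)$ are compact (see \cite{BS07} for the equivalence with the older definition). The next four propositions are quoted from the literature, and they hold for any $g$ satisfying \eqref{a2}.

\begin{Proposition}[{\cite[Theorem 1.1]{BS05}, \cite[Lemma 14.29]{ONe83}}] \label{prop_split}
There is a diffeomorphism $\mR^{1+n} \to \mR \times S$, with $S$ connected, whose first component $\tau$ is a Cauchy temporal function: $d\tau$ is timelike, and $\tau$ increases strictly from $-\infty$ to $+\infty$ along each inextendible future-directed causal curve.
\end{Proposition}

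We fix such a function $\tau$.

\begin{Proposition}[{\cite[Lemmas 14.3 and 14.22, Proposition 10.46]{ONe83}}] \label{prop_causal}
The sets $I^{\pm}(q)$ are open and the sets $J^{\pm}(q)$ are closed. If $p$ is joined to $q$ by a piecewise smooth future-directed causal curve that is not a reparametrized null geodesic, then $p \in I^-(q)$.
\end{Proposition}

\begin{Proposition}[{\cite[Theorem 3.1.1]{BGP07}, \cite[Theorem 3.8 and Lemma 4.1]{Bar15}}] \label{prop_wp}
If $h$ is a distribution supported in $\{ \tau \geq r \}$, then there is exactly one distribution $u = Gh$ that solves $\Box_g u = h$ and vanishes for $\tau \ll 0$. It is supported in $J^+(\supp h)$, and it is smooth if $h$ is. For fixed $r$ the map $G$ is continuous on distributions. The same statements hold with time reversed.
\end{Proposition}

\begin{Proposition}[{\cite[Theorems 8.3.1, 18.1.31, 26.1.1 and 26.1.4]{Hor}}] \label{prop_sing}
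Let $u$ be a distribution with $\Box_g u = 0$. Then $\WF(u)$ is a union of maximal null bicharacteristics. So is the set of covectors at which $u$ fails to be microlocally in $L^2$, and if this set is empty then $u \in L^2_{\mathrm{loc}}$.
\end{Proposition}

Maximal null bicharacteristics project to inextendible null geodesics, so $\tau$ takes all real values along them. We will use finite speed of propagation in the following form.

\begin{Lemma} \label{lemma_dependence}
Let $v$ be a smooth solution of $\Box_g v = 0$ in $\mR^{1+n}$, and let $r \in \mR$. If $v$ vanishes in $I^-(q) \cap \{ \tau < r \}$ or in $I^+(q) \cap \{ \tau > r \}$, then $v(q) = 0$.
\end{Lemma}

\begin{proof}
By symmetry it is enough to treat the first case. Take a smooth function $\chi$ with $\chi = 0$ for $\tau \leq r-2$ and $\chi = 1$ for $\tau \geq r-1$. Then $\Box_g(\chi v)$ vanishes in $I^-(q)$. No future-directed causal curve enters $I^-(q)$ from outside, so $\chi v = G \Box_g(\chi v)$ also vanishes there. Thus $v = 0$ in $I^-(q)$, and $q$ lies in the closure of this set.
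\end{proof}

\subsection{Time functions on the cylinder}

The coordinate $t$ need not be monotone along causal curves inside $\cC$. The next lemma is an adequate substitute.

\begin{Lemma} \label{lemma_cylinder}
Assume \eqref{a1}--\eqref{a2}.
\begin{enumerate}
\item[(a)] Along a sequence in $\cC$ one has $t \to \pm \infty$ if and only if $\tau \to \pm \infty$.
\item[(b)] For each $T \in \mR$ there is $C$ with $J^{\pm}(\cC \cap \{ \pm t \geq T \}) \subset \{ \pm t \geq |x| - C \}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We show that $\tau$ is bounded below and proper on $Z = [0,\infty) \times \ol{B}$. This and its time reversal give (a).

The lines $t \mapsto (t,x)$ with $|x| \geq 1$ are inextendible and timelike. Hence $\tau(t,x)$ increases to $+\infty$ with $t$, and by compactness it does so uniformly for $x \in \p B$. It follows that $\tau$ is proper on $\p Z$ and has a minimum $m$ there. The set $\{ \tau < m \} = (-\infty,m) \times S$ is connected, avoids $\p Z$, and contains points of $E$. Therefore it avoids $Z$.

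Now let $(r,y) \in \mR \times S$ be a point of $Z$ with $r \leq R$. The segment $[m-1,r] \times \{ y \}$ starts outside $Z$, so it meets the compact set $\p Z \cap \{ \tau \leq R \}$. If $L$ is the projection of this set to $S$, we get $Z \cap \{ \tau \leq R \} \subset [m,R] \times L$. This proves properness.

(b) Consider the upper sign and let $J = J^+(\cC \cap \{ t \geq T \})$. By (a), $\tau$ is bounded below on $\cC \cap \{ t \geq T \}$, and hence on $J$. By (a) again, $t - |x| \geq -C$ on $J \cap \cC$ for some $C$. The bound extends to $J \cap E$, since $t - |x|$ does not decrease along a future-directed causal curve after its last point in $\cC$. The lower sign is symmetric.
\end{proof}

\section{Plane waves} \label{sec_pw}

In this section and the next we fix $\omega$, assume \eqref{a1}--\eqref{a2}, and write $\ell = t - x \cdot \omega$. It is convenient to allow general wave profiles. Let $f \in L^1_{\mathrm{loc}}(\mR)$ be supported in a half-line $[a,\infty)$. Then $\Box_g(f(\ell))$ is supported in $\cC \cap \{ t \geq a-1 \}$, where $\tau$ is bounded below. By Proposition \ref{prop_wp},
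\begin{equation} \label{uf_def}
u_f = f(\ell) - G \Box_g (f(\ell))
\end{equation}
is the unique solution of $\Box_g u = 0$ that equals $f(\ell)$ for $\tau \ll 0$. It is smooth if $f$ is, and for fixed $a$ the linear map $f \mapsto u_f$ is continuous from $L^1_{\mathrm{loc}}$ to distributions. The profile $H(\,\cdot - s)$ gives the plane wave $U_s = U^g_{\omega,s}$. Every null bicharacteristic reaches the region where $U_s = H(\ell - s)$, so Proposition \ref{prop_sing} gives
\begin{equation} \label{u_l2}
U_s \in L^2_{\mathrm{loc}}(\mR^{1+n}).
\end{equation}

Let $\cP$ be the space of smooth real functions on $\mR$ that are zero near $-\infty$ and constant near $+\infty$. If $f \in \cP$, then $f = \int f'(s) H(\,\cdot - s) \,ds$, and therefore
\begin{equation} \label{superposition}
u_f = \int f'(s) U_s \,ds
\end{equation}
in the sense of distributions. Conversely, choose $f_j \in \cP$ with $0 \leq f_j \leq 1$, $f_j = 0$ on $(-\infty, s-1/j]$ and $f_j = 1$ on $[s+1/j,\infty)$. Then
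\begin{equation} \label{approximation}
u_{f_j} \to U_s \quad \text{as distributions.}
\end{equation}

The next result contains all the information that we take from the data.

\begin{Proposition} \label{prop_exterior}
Assume \eqref{a1}--\eqref{a3} and $\cF_{\omega}(g) = \cF_{\omega}(\gm)$. Then $u_f - f(\ell)$ is supported in a compact subset of $\cC$ for every $f \in \cP$. Moreover, $U_s = H(\ell - s)$ in $E$ for every $s$.
\end{Proposition}

The conormal bundle $N^* \p \cC$ contains no null covectors, so every solution of $\Box_g u = 0$ has a trace on $\p \cC$ \cite[Corollary 8.2.7]{Hor}. We first record the standard fact that this trace commutes with limits and integrals of solutions. Pairings are taken with the volume densities induced by $g$.

\begin{Lemma} \label{lemma_trace}
For each $\psi \in C^{\infty}_c(\p \cC)$ there is $\chi \in C^{\infty}_c(\mR^{1+n})$ such that $\langle u|_{\p \cC}, \psi \rangle = \langle u, \chi \rangle$ for all distributional solutions of $\Box_g u = 0$.
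\end{Lemma}

\begin{proof}
Since $\Box_g$ is elliptic on $N^* \p \cC$, a properly supported microlocal parametrix gives $\psi \delta_{\p \cC} = \Box_g w + \chi$, where $\chi \in C^{\infty}_c$ and $w$ is a compactly supported distribution with $\WF(w) \subset N^* \p \cC$. As $\WF(u)$ is disjoint from $N^* \p \cC$, we may pair this identity with $u$, and $\langle u, \Box_g w \rangle = \langle \Box_g u, w \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exterior}]
The function $w = u_f - f(\ell)$ is smooth. It vanishes on $\p \cC$ by \eqref{superposition}, Lemma \ref{lemma_trace} and the equality of the data. It solves $(\p_t^2 - \Delta_x) w = 0$ in $E$, and by \eqref{uf_def} and Lemma \ref{lemma_cylinder}(b) it is supported in a cone $\{ t \geq |x| - C \}$. Thus the energy
\[
\int_{|x| > 1} (|\p_t w|^2 + |\nabla_x w|^2) \,dx
\]
is finite, independent of $t$, and zero for $t \ll 0$. Hence $w = 0$ in $E$. By \eqref{approximation} this also proves the claim about $U_s$.

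In $\cC$ we already know that $w = 0$ for $t \ll 0$. For $t \gg 0$ the function $f(\ell)$ is constant on $\cC$, so there $w$ solves $\Box_g w = 0$ with zero Cauchy data on $\p \cC$. By \eqref{a3}, $w = 0$ for all large $t$.
\end{proof}

\section{The eikonal equation} \label{sec_eikonal}

In this section we prove Theorem \ref{thm_phase}, and its hypotheses are in force throughout. Note that $\ell$ does not decrease along future-directed causal curves that stay in $E$. The first step extends this to curves that pass through the cylinder.

\begin{Proposition} \label{prop_monotone}
If $p, q \in E$ and $p \in J^-(q)$, then $\ell(p) \leq \ell(q)$.
\end{Proposition}

\begin{proof}
Fix $q \in E$ and let $K = (J^-(q) \cap \p \cC) \cup \{ q \}$. This set is closed, and $t$ is bounded above on it by Lemma \ref{lemma_cylinder}(a). Hence $K \cap \{ \ell \geq \ell(q) \}$ is compact, and $\ell|_K$ attains its maximum $s$ at some point $p_1$. A future-directed causal curve from a point of $E$ to $q$ stays in $E$ until it first meets $K$. Therefore
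\begin{equation} \label{ell_bound}
\ell \leq s \quad \text{in $J^-(q) \cap E$},
\end{equation}
and it remains to show that $\ell(q) = s$. We may assume that $p_1 \neq q$.

Since $U_s = H(\ell - s)$ in $E$ and wave front sets are closed, $(p_1, d\ell) \in \WF(U_s)$. By Proposition \ref{prop_sing}, the maximal null geodesic $\gamma$ through $p_1$ with velocity $(1,\omega)$ lies in the singular support of $U_s$. Take a point $p_0$ of $\gamma$ before $p_1$, with $\tau(p_0)$ very negative. Near $p_0$ we have $U_s = H(\ell - s)$, so $\ell(p_0) = s$. As $\cC \cap \{ \ell = s \}$ is compact, we also have $p_0 \in E$.

By \eqref{ell_bound}, $p_0$ cannot belong to the open set $I^-(q) \cap E$. Consider the causal curve that follows $\gamma$ from $p_0$ to $p_1$ and then continues to $q$. By Proposition \ref{prop_causal} it is a reparametrized null geodesic, so $q$ lies on $\gamma$. Thus $U_s$ is singular at $q \in E$, which forces $\ell(q) = s$.
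\end{proof}

Define $\varphi^{\pm}$ by \eqref{phi_pm}, with $\sup \emptyset = -\infty$ and $\inf \emptyset = +\infty$. The second step shows that these functions coincide and determine the plane waves.

\begin{Proposition} \label{prop_squeeze}
One has $\varphi^- = \varphi^+$. Their common value $\varphi$ is finite and continuous, $\varphi = \ell$ in $E$, and
\begin{equation} \label{uf_formula}
u_f = f(\varphi) \quad \text{for all $f \in \cP$.}
\end{equation}
\end{Proposition}

\begin{proof}
Proposition \ref{prop_monotone} gives $\varphi^- \leq \varphi^+$. Let $a < b$, and let $f \in \cP$ be $0$ on $(-\infty,a]$ and $1$ on $[b,\infty)$. We claim that
\begin{equation} \label{zero_one}
u_f = 0 \text{ in $\{ \varphi^- \leq a \}$}, \qquad u_f = 1 \text{ in $\{ \varphi^+ \geq b \}$}.
\end{equation}
By Proposition \ref{prop_exterior} and Lemma \ref{lemma_cylinder}(a), we have $u_f = f(\ell)$ in $E$, $u_f = 0$ in $\cC \cap \{ \tau \ll 0 \}$, and $u_f = 1$ in $\cC \cap \{ \tau \gg 0 \}$. If $\varphi^-(q) \leq a$, it follows that $u_f$ vanishes in $I^-(q) \cap \{ \tau \ll 0 \}$. If $\varphi^+(q) \geq b$, it follows that $u_f - 1$ vanishes in $I^+(q) \cap \{ \tau \gg 0 \}$. Since constants solve the wave equation, Lemma \ref{lemma_dependence} gives both parts of \eqref{zero_one}.

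The two sets in \eqref{zero_one} must be disjoint for all $a < b$. Hence $\varphi^- = \varphi^+ =: \varphi$. For $q \in E$, the line through $q$ in the direction $\p_t$ shows that $\varphi^+(q) \leq \ell(q) \leq \varphi^-(q)$, so $\varphi(q) = \ell(q)$. For $q \in \cC$, Lemma \ref{lemma_cylinder}(b) and the bound $|\ell - t| \leq |x|$ give $\varphi^-(q) < +\infty$ and $\varphi^+(q) > -\infty$, so $\varphi(q)$ is finite. Finally, $\varphi$ is continuous because the sets
\[
\{ \varphi^- > s \} = \bigcup_{p \in E, \ \ell(p) > s} I^+(p), \qquad \{ \varphi^+ < s \} = \bigcup_{p \in E, \ \ell(p) < s} I^-(p)
\]
are open.

From \eqref{zero_one} and \eqref{approximation} we obtain $U_s = H(\varphi - s)$ in the open set $\{ \varphi \neq s \}$. The level sets of $\varphi$ are pairwise disjoint, so all but countably many of them have Lebesgue measure zero. Since $U_s$ is a function by \eqref{u_l2}, it follows that $U_s = H(\varphi - s)$ in all of $\mR^{1+n}$ for all but countably many $s$. Now \eqref{superposition} gives, for any $f \in \cP$,
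\[
u_f = \int f'(s) H(\varphi - s) \,ds = f(\varphi).
\]
Both sides are continuous, so the identity holds at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_phase}]
We take $\varphi_{\omega} = \varphi$. Fix a point $q$ and choose $f \in \cP$ with $f(r) = r$ for $r$ near $\varphi(q)$. By \eqref{uf_formula} and the continuity of $\varphi$, we have $\varphi = u_f$ near $q$. Hence $\varphi$ is smooth and $\Box_g \varphi = 0$. Choosing instead $f(r) = r^2$ near $\varphi(q)$ gives
\[
0 = \Box_g(\varphi^2) = 2 \varphi \Box_g \varphi - 2 g(d\varphi, d\varphi) = -2 g(d\varphi, d\varphi).
\]
For properness, let $f \in C^{\infty}_c(\mR)$ be equal to $1$ on $[-R,R]$. By Proposition \ref{prop_exterior}, the restriction of $f(\varphi) = u_f$ to $\cC$ has compact support. Thus $\cC \cap \{ |\varphi| \leq R \}$ is compact.
\end{proof}

\section{Rigidity of the Minkowski metric} \label{sec_rigidity}

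We now combine the functions $\varphi_{\omega}$, $\omega \in \Omega$, given by Theorem \ref{thm_phase}.

\begin{proof}[Proof of Theorem \ref{thm_rigidity}]
Define $F = (F^0, \ldots, F^n)$ by
\[
F^0 = \tfrac{1}{2} (\varphi_{e_1} + \varphi_{-e_1}), \qquad F^j = \tfrac{1}{2} (\varphi_{-e_j} - \varphi_{e_j}), \quad 1 \leq j \leq n.
\]
Each component solves the wave equation, and $F$ is the identity in $E$. For $\omega \in \Omega$, the solution $\varphi_{\omega} - F^0 + \sum_j \omega_j F^j$ vanishes in $E$. By \eqref{a3} and Lemma \ref{lemma_cylinder}(a) it vanishes for $\tau \gg 0$, and by Lemma \ref{lemma_dependence} it vanishes everywhere. Writing $Q^{ab} = g(dF^a, dF^b)$, the eikonal equation for $\varphi_{\omega}$ therefore reads
\[
Q^{00} - 2 \sum_{j=1}^n \omega_j Q^{0j} + \sum_{j,k=1}^n \omega_j \omega_k Q^{jk} = 0, \qquad \omega \in \Omega.
\]
The directions $\pm e_j$ give $Q^{0j} = 0$ and $Q^{jj} = -Q^{00}$. The remaining directions then give $Q^{jk} = 0$ for $j \neq k$. Thus
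\begin{equation} \label{conformal}
g(dF^a, dF^b) = \kappa \, \gm^{ab}
\end{equation}
for a smooth function $\kappa$, and $\kappa = 1$ in $E$.

Near a point where $\kappa > 0$, the functions $F^a$ are local coordinates by \eqref{conformal}. In these coordinates $|g|^{1/2} g^{ab} = \kappa^{(1-n)/2} \gm^{ab}$, so the equations $\Box_g F^b = 0$ say that $d(\kappa^{(1-n)/2}) = 0$. Since $n \geq 2$, $\kappa$ is constant near the point. The nonempty closed set $\{ \kappa = 1 \}$ is therefore open, and $\kappa \equiv 1$. Hence $F$ is a local diffeomorphism with $F^* \gm = g$.

The map $F$ is proper, because it is the identity in $E$ and $F^0 - F^1 = \varphi_{e_1}$ is proper on $\cC$. A proper local diffeomorphism of $\mR^{1+n}$ to itself is a covering map, and hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_compact}]
Since $g = \gm$ for $t > T$, condition \eqref{a3} follows from the Holmgren--John uniqueness theorem \cite[Section 8.6]{Hor}. Let $F$ be given by Theorem \ref{thm_rigidity}. On the connected complement of $[-T,T] \times \ol{B}$ it is a local isometry of $\gm$, hence affine, hence the identity. By continuity it is the identity outside $(-T,T) \times B$.
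\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dn}]
The boundary $\p \cC$ is timelike and $\tau|_{\cC}$ is proper by Lemma \ref{lemma_cylinder}(a), so the Dirichlet problem defining $\Lambda_g$ is well-posed \cite[Theorem 24.1.1]{Hor}. Fix $\omega$ and $f \in C^{\infty}_c(\mR)$, and let $v$ be its solution with boundary value $f(\ell)$. The corresponding solution for $\gm$ is $f(\ell)$ itself, so $v$ and $f(\ell)$ have the same Cauchy data on $\p \cC$. Extending $v$ by $f(\ell)$ in $E$ gives a distributional solution in $\mR^{1+n}$ that equals $f(\ell)$ for $\tau \ll 0$. This solution is $u_f$, and thus $u_f = f(\ell)$ on $\p \cC$.

Now let $f$ tend to $H(\,\cdot - s)$ in $L^1_{\mathrm{loc}}$, with supports in $[s,\infty)$. Lemma \ref{lemma_trace} gives $\cF_{\omega}(g) = \cF_{\omega}(\gm)$, and Theorem \ref{thm_rigidity} applies.
\end{proof}

\end{document}
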